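\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fq}{\F_q}
\newcommand{\fqm}{\F_{q^m}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\AM}{\textnormal{AM}}
\newcommand{\Tr}{\textnormal{Tr}}
\newcommand{\GL}{\textnormal{GL}}
\newcommand{\Hom}{\textnormal{Hom}}

\begin{document}

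\title[An Assmus-Mattson Theorem of Optimal Strength]{An Assmus-Mattson Theorem of Optimal Strength for Rank Metric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mC\le\fq^{n\times m}$ be a rank metric code of minimum distance $d$ whose dual has at most $d-t$ non-zero weights in $\{1,\dots,n-t\}$. Byrne and Ravagnani proved that the supports of a given dimension, in $\mC$ or in its dual, form a $t$-design over $\fq$ if an invariance condition holds at that rank and at all lower ranks. We show that, outside the case of MRD codes with $t=1$ and $n\ge m+2$, these designs are $(d-1)$-designs whatever the value of $t$, and that invariance is needed only at the minimum rank. The strength $d-1$ and the bound $d-t$ are optimal, and the statement with no invariance condition is false for every $q$ and $d$. We also prove that every $q$-Steiner system is obtained from an $\fq$-linear code by this theorem, whereas the only $\fqm$-linear codes with $d\ge3$ that satisfy its hypothesis are MRD.
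\end{abstract}

\maketitle

\section*{Introduction}

The Assmus-Mattson Theorem \cite{AM} produces $t$-designs from a linear code whose dual has few weights. Its analogue for the rank metric is due to Byrne and Ravagnani \cite{BR}. In that setting the support of a matrix is its column space, and a $t$-design is a family of subspaces of $\fq^n$, all of one dimension, that covers the $t$-dimensional subspaces equally often. Suppose that $\mC\le\fq^{n\times m}$ has minimum distance $d>t$ and that the dual code $\mC^*$ has at most $d-t$ non-zero weights in $\{1,\dots,n-t\}$. The theorem of \cite{BR} states that the $w$-dimensional supports of $\mC$ form a $t$-design, provided that $\mC$ is \emph{$u$-invariant} for every $u\le w$. This means that all supports of dimension $u$ belong to equally many codewords. The same holds for $\mC^*$ when $w\le n-t$.

Byrne, Ceria, Ionica and Jurrius \cite{BCIJ} extended this result to $q$-polymatroids and to weighted designs, in which blocks are counted with multiplicities. Before both works, Arias, de la Cruz, Rosenthal and Willems \cite{ACRW} had shown that certain $\fqm$-$[2d,d,d]$ codes would hold $q$-Steiner systems. Such systems are now known to exist for every strength \cite{BEOVW,KSS}. As far as we know, however, no code has been found for which the theorem of \cite{BR} gives a non-trivial design with $t\ge2$.

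Here we strengthen that theorem in its conclusion and in its hypotheses. If $n\ge m+2$, the condition on the weights turns out to hold only for MRD codes and $t=1$. In all other cases we prove that the condition for a single $t$, even $t=1$, yields designs of strength $d-1$. This applies to the supports of every dimension in both codes. Invariance of $\mC^*$ is required only at its minimum rank $d^*$, and only for the design at that rank. Invariance of $\mC$ is required only at rank $d$, and only if $\dim\mC=m(n-d)$ and $m<2d^*$. We do not know whether this last requirement is necessary, but we show that the one on $\mC^*$ is. We then determine what the theorem can produce. For $\fqm$-linear codes and $t\ge2$ it gives only trivial designs, and the codes sought in \cite{ACRW} do not exist for $d\ge3$. For $\fq$-linear codes it gives the dual design of every $q$-Steiner system.

Section \ref{sec:prelim} collects the facts on codes and designs that we use. The main result, Theorem \ref{th:main}, is proved in Section \ref{sec:main}. Section \ref{sec:vector} treats $\fqm$-linear codes. In Section \ref{sec:exist} we construct codes from $q$-Steiner systems and establish the optimality statements.

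\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix Rank Metric Codes}

We fix a prime power $q$ and integers $m,n\ge2$, and we put $V:=\fq^n$. A subspace of dimension $u$ is called a $u$-subspace. We write $\qbin{a}{b}$ for the number of $b$-subspaces of $\fq^a$, and $[a]:=(q^a-1)/(q-1)$. The orthogonal space of $U\le V$ under the standard inner product is $U^\perp$. Our terminology for codes follows \cite{BR}.

\begin{definition}
An $\fq$-$[n\times m,k,d]$ \textbf{code} is a non-zero $k$-subspace $\mC\le\fq^{n\times m}$ in which the least rank of a non-zero word is $d$. Its \textbf{non-zero weights} are the ranks of its non-zero words. Its \textbf{dual} $\mC^*$ is taken with respect to the form $\Tr(XY^\top)$, and $d^*$ denotes the minimum distance of $\mC^*$.
\end{definition}

By \cite{del}, one has $k\le\max\{n,m\}(\min\{n,m\}-d+1)$. Codes attaining this bound are called \textbf{MRD}, and their duals are MRD. Adding the bounds for $\mC$ and $\mC^*$, we see that a code with $d\ge2$ is MRD if and only if $d^*\ge\min\{n,m\}-d+2$.

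\begin{definition}
The \textbf{support} $\sigma(X)$ of a matrix $X$ is its column space. For $U\le V$, let
$$\mC(U):=\{X\in\mC:\sigma(X)\le U\},\qquad \mC_=(U):=\{X\in\mC:\sigma(X)=U\}.$$
A $u$-subspace $U$ is a \textbf{$u$-support} of $\mC$ if $\mC_=(U)\ne\emptyset$. The code is \textbf{$u$-invariant} if $|\mC_=(U)|$ is the same for all its $u$-supports.
\end{definition}

We identify $X$ with the linear map $v\mapsto vX$ on $V$, so that $\ker X=\sigma(X)^\perp$. For a space $K$ of such maps and $U\le V$ we write
$$K_U:=\{X\in K: U\le\ker X\}.$$
Thus $K_U\cap K_{U'}=K_{U+U'}$. The only form of the MacWilliams identities that we need is the following \cite[Lemma 28]{rav}.

\begin{lemma}\label{lem:macw}
If $\mC$ is an $\fq$-$[n\times m,k,d]$ code and $U$ is a $u$-subspace of $V$, then
$|\mC(U)|=q^{k-m(n-u)}|(\mC^*)_U|$.
\end{lemma}

\subsection{Designs over $\fq$}

It is convenient to allow multiplicities.

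\begin{definition}
Let $t\le n$. A real function $f$ on the $r$-subspaces of $V$ has \textbf{strength} $t$ if, for each $j\le t$, the sum $\sum_{R\ge J}f(R)$ takes the same value $\lambda_j$ for all $j$-subspaces $J$. A set of $r$-subspaces is a \textbf{$t$-design} over $\fq$ if its indicator function has strength $t$. The design is \textbf{trivial} if this function is constant. For $t<r<n$, a \textbf{$q$-Steiner system} $S_q(t,r,n)$ is a $t$-design with $\lambda_t=1$.
\end{definition}

If $t\le r$, double counting shows that it suffices to check $j=t$, so this is the usual notion. If $t\ge r$, only constant functions have strength $t$. The first part of the next lemma is the known duality of designs; see \cite{suzuki}.

\begin{lemma}\label{lem:transfer}
Let $f$ be a function of strength $t$ on the $r$-subspaces of $V$.
\begin{enumerate}
\item The function $U\mapsto f(U^\perp)$ on the $(n-r)$-subspaces has strength $t$.
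\item For every $u$ and every real function $h$, the function $U\mapsto\sum_Rf(R)\,h(\dim(U\cap R))$ on the $u$-subspaces has strength $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ have dimension $j\le t$. For $0\le i\le j$, let $x_i$ be the sum of $f(R)$ over those $R$ with $\dim(R\cap J)=i$, and let $y_i$ be the sum over those with $\dim(R\cap J^\perp)=r-i$. Count the $\ell$-subspaces contained in $J$, and then the $\ell$-subspaces meeting $J^\perp$ trivially. For $0\le\ell\le j$ this gives
$$\sum_ix_i\qbin{i}{\ell}=\lambda_\ell\qbin{j}{\ell},\qquad
\sum_iy_i\,q^{\ell(r-i)}\qbin{i}{\ell}=\lambda_\ell\,q^{\ell(n-j)}\qbin{j}{\ell}.$$
Both systems are triangular, so the $x_i$ and $y_i$ depend on $J$ only through $j$. Part (1) follows because $y_0=\sum_{U\ge J}f(U^\perp)$. Part (2) follows because, by the action of $\GL_n(\fq)$, the sum $\sum_{U\ge J}h(\dim(U\cap R))$ depends on $J$ and $R$ only through $j$ and $\dim(R\cap J)$.
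\end{proof}

In Section \ref{sec:exist} we use the theorem of Keevash, Sah and Sawhney \cite[Theorem 1.2]{KSS}.

\begin{theorem}\label{th:kss}
Fix $q$ and $1\le t<r$. An $S_q(t,r,n)$ exists for all sufficiently large $n$ such that $\qbin{r-i}{t-i}$ divides $\qbin{n-i}{t-i}$ for $0\le i<t$.
\end{theorem}

These conditions hold whenever $n\equiv t-1\pmod{r!}$. Indeed, the quotient in question is $\prod_{j=i}^{t-1}(q^{n-j}-1)/(q^{r-j}-1)$. For $\delta\le r$, the $\delta$th cyclotomic polynomial occurs $\lceil(t-i)/\delta\rceil$ times in the numerator and at most that often in the denominator.

\section{An Assmus-Mattson Theorem of Optimal Strength}\label{sec:main}

The goal of this section is Theorem \ref{th:main}. We first give a name to the hypothesis of \cite{BR}.

\begin{definition}
Let $1\le t<d$. An $\fq$-$[n\times m,k,d]$ code $\mC$ satisfies \textbf{condition} $\AM(t)$ if $\mC^*$ has at most $d-t$ non-zero weights in $\{1,\dots,n-t\}$.
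\end{definition}

In this section $\mC$ is an $\fq$-$[n\times m,k,d]$ code with $d\ge2$, and
$$K:=\mC^*,\qquad s:=d-1,\qquad e:=m(n-s)-k.$$
For a $u$-subspace $U$, Lemma \ref{lem:macw} reads
\begin{equation}\label{eq:dual}
|\mC(U)|=q^{m(u-s)-e}\,|K_U|.
\end{equation}
Since $\mC(U)=\{0\}$ for $u\le s$, we obtain
\begin{equation}\label{eq:small}
\dim K_U=m(s-u)+e\qquad\text{for }u\le s.
\end{equation}
In particular $e\ge0$. Our starting point is that almost all of the weights allowed by $\AM(t)$ occur in the dual of any code.

\begin{lemma}\label{lem:top}
Let $\nu=\min\{n,m\}$. Each of $\nu-d+2,\dots,\nu$ is a non-zero weight of $K$.
\end{lemma}

\begin{proof}
Transposition preserves ranks and duality, so we may assume $n\le m$. Let $J$ have dimension $j\le d-2$. It lies in $[n-j]<q^m$ subspaces $J'$ of dimension $j+1$, and by (\ref{eq:small}) each $K_{J'}$ has index $q^m$ in $K_J$. Hence some word of $K_J$ lies in no $K_{J'}$. Its kernel is $J$, and its rank is $n-j$.
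\end{proof}

\begin{proposition}\label{prop:collapse}
Let $1\le t<d$.
\begin{enumerate}
\item If $n\le m$, then $\mC$ satisfies $\AM(t)$ if and only if it satisfies $\AM(d-1)$.
\item If $n=m+1$, then $\mC$ satisfies $\AM(t)$ if and only if it is MRD.
\item If $n\ge m+2$, then $\mC$ satisfies $\AM(t)$ if and only if it is MRD and $t=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $n\le m$, the $d-t-1$ integers $n-d+2,\dots,n-t$ are weights of $K$ by Lemma \ref{lem:top}. Thus $\AM(t)$ says that $K$ has at most one weight in $\{1,\dots,n-d+1\}$, which is $\AM(d-1)$.

If $n>m$, exactly $\min\{d-1,\ d-t+n-m-1\}$ of the weights $m-d+2,\dots,m$ are at most $n-t$. This number is at least $d-t$, with equality precisely when $t=1$ or $n=m+1$. So $\AM(t)$ holds if and only if equality occurs and $d^*\ge m-d+2$.
\end{proof}

The codes that can hold non-trivial designs when $n\le m+1$ will be of the following kind.

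\begin{definition}
We call $\mC$ a \textbf{gap code} if $n\le m$, $\mC$ satisfies $\AM(d-1)$, and $d^*\le n-d$. For a gap code we put
$$w:=d^*,\qquad r:=n-w,\qquad n':=n-s+1,\qquad r':=r-s+1,$$
and we let $\mR$ be the set of kernels of the words of rank $w$ in $K$.
\end{definition}

We have $r'\ge2$ and $n'=r'+w$. If $T$ is an $s$-subspace, then $K_T$ has dimension $e$ and all of its non-zero words have rank $w$. Consequently, $\mR$ is an $S_q(s,r,n)$ if and only if $K_R=K_T$ whenever $T\le R\in\mR$ and $\dim T=s$.

Given an $(s-1)$-subspace $S$, let $\mT_S$ be the set of the $[n']$ subspaces of dimension $s$ containing $S$, and let $\Omega_S$ be the set of words of rank $w$ in $K_S$. Each word of $\Omega_S$ lies in exactly $[r']$ of the spaces $K_T$ with $T\in\mT_S$, and the other non-zero words of $K_S$ lie in none. In particular,
\begin{equation}\label{eq:omega}
[r']\,|\Omega_S|=[n']\,(q^e-1).
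\end{equation}
The next proof uses character sums as in the theory of two-weight codes \cite{CK}.

\begin{lemma}\label{lem:coset}
Let $\mC$ be a gap code.
\begin{enumerate}
\item Suppose $e\ge n'$. Then $g:=[n']/[r']$ is an integer. Moreover, if $\dim S=s-1$, $T\in\mT_S$ and $Y\in K_S\setminus K_T$, then $|\Omega_S\cap(Y+K_T)|\le g-1$.
\item We have $e\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an additive character $\chi$ of $K_S$, let $\omega(\chi):=\sum_{X\in\Omega_S}\chi(X)$, and let $\alpha(\chi)$ be the number of $T\in\mT_S$ such that $\chi$ is trivial on $K_T$. Summing $\chi$ over all the $K_T$ gives
$$[r']\,\omega(\chi)=q^e\alpha(\chi)-[n'].$$
The algebraic integer $\omega(\chi)$ is therefore rational, and hence an integer. There are $q^{m+e}$ characters, of which $q^m$ are trivial on a given $K_T$. As $[n']<q^e$, some $\chi$ has $\alpha(\chi)=0$, and so $g$ is an integer. Since $[r']$ is prime to $q$, it now divides every $\alpha(\chi)$. It follows that $\omega(\chi)\ge q^e-g$ whenever $\alpha(\chi)\neq0$.

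Fix $T$ and $Y$, and let $\chi$ run over the $q^m$ characters that are trivial on $K_T$. Since $\sum_\chi\chi(-Y)=0$, we have
\begin{align*}
|\Omega_S\cap(Y+K_T)|&=q^{-m}\sum_\chi\chi(-Y)\bigl(\omega(\chi)-q^e+g\bigr)\\
&\le q^{-m}\sum_\chi\bigl(\omega(\chi)-q^e+g\bigr)=|\Omega_S\cap K_T|-q^e+g=g-1.
\end{align*}
This proves (1). Part (2) is clear if $e<n'$, because $n'\le n\le m$. Otherwise (1) and (\ref{eq:omega}) give $g(q^e-1)\le q^e-1+(q^m-1)(g-1)$. As $g>1$, this means that $e\le m$.
\end{proof}

We now show that a large value of $e$ forces a Steiner system. The count is in the spirit of Bruck's treatment of cliques in nets \cite{bruck}.

\begin{proposition}\label{prop:steiner}
If $\mC$ is a gap code with $e\ge\max\{n',2w\}$, then $\mR$ is an $S_q(s,r,n)$.
\end{proposition}

\begin{proof}
Suppose not. Then some $R\in\mR$ has $\dim K_R<e$. Fix an $(s-1)$-subspace $S\le R$ and put $x:=q^{-r'}\le1/4$, so that
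$$g-1=\frac{q^w-1}{1-x}<q^{w+1}.$$
Choose $T\in\mT_S$ with $T\le R$, and $Y\in K_T\setminus K_R$. The members of $\mT_S$ inside $R$ span $R$, so one of them, say $T'$, has $Y\notin K_{T'}$. Then $Y+K_R\subseteq\Omega_S\cap(Y+K_{T'})$. By Lemma \ref{lem:coset} we get $|K_R|\le g-1$, and hence $|K_R|\le q^w$.

For $Y\in K_S\setminus K_R$ put $j(Y):=\dim((R\cap\ker Y)/S)\le r'-1$, and let $N$ be the set of such $Y$ with $j(Y)\ge1$. Counting the words of $K_T\setminus K_R$ for the $[r']$ spaces $T\in\mT_S$ inside $R$, we find
\begin{equation}\label{eq:sumj}
\sum_{Y\in N}[j(Y)]=[r']\,(q^e-|K_R|)\ge[r']\,(q^e-q^w).
\end{equation}
Fix a non-zero $X\in K_R$. Every $Y\in N$ lies in a common $K_T$ with $X$, so both $Y$ and $X+Y$ belong to $\Omega_S$. Consider
$$P:=\{(Y,T')\in N\times\mT_S:\ T'\le\ker Y,\ T'\not\le R\}.$$
There are $[n']-[r']=[r'](g-1)$ choices of $T'\not\le R$. For each of them $X\notin K_{T'}$, and $(Y,T')\in P$ implies $X+Y\in\Omega_S\cap(X+K_{T'})$. Thus Lemma \ref{lem:coset} gives
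$$|P|\le[r']\,(g-1)^2=[r']\,\frac{(q^w-1)^2}{(1-x)^2}.$$
On the other hand, a word $Y\in N$ with $j(Y)=j$ occurs in $[r']-[j]$ pairs, and
$$\frac{[r']-[j]}{[j]}\ge\frac{q^{r'-1}}{[r'-1]}=\frac{q-1}{1-qx}\ge\frac1{1-2x}>\frac1{(1-x)^2}.$$
Together with (\ref{eq:sumj}), this yields $q^e-q^w<(q^w-1)^2$, contrary to $e\ge2w$.
\end{proof}

The following proposition identifies the supports of $\mC$ of dimension greater than $d$. It takes the place of the invariance assumptions at these ranks.

\begin{proposition}\label{prop:support}
Let $\mC$ be a gap code and let $U$ be a $u$-subspace with $d<u<n$. Then $U$ fails to be a support of $\mC$ if and only if it has a hyperplane $H$ with $\dim K_H-\dim K_U=m$.
\end{proposition}

\begin{proof}
For each of the $[u]$ hyperplanes $H$ of $U$, put $a(H):=\dim K_H-\dim K_U$. By (\ref{eq:dual}) we have $|\mC(H)|=q^{a(H)-m}|\mC(U)|$. The space $U$ is a support exactly when the $\mC(H)$ do not cover $\mC(U)$, so it is not a support if some $a(H)$ equals $m$. Assume that $a(H)<m$ for all $H$. Since the $\mC(H)$ share the zero word, it is enough to prove that
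\begin{equation}\label{eq:union}
\sum_Hq^{a(H)}\le q^m.
\end{equation}
If at most one $a(H)$ is positive, the sum is at most $q^{m-1}+[u]\le q^m$, because $u\le m-1$. We may therefore assume that at least two are positive.

We claim that then
\begin{equation}\label{eq:KH}
\dim K_H\le n-u+1\qquad\text{for every }H.
\end{equation}
Choose $H'\ne H$ with $a(H')>0$ and let $G:=H\cap H'$. As $K_H\cap K_{H'}=K_U$, the space $K_H$ is properly contained in $K_G$. Let $\chi$ be a non-trivial character of $K_G$ that is trivial on $K_H$. Since $\dim G=u-2\ge s$, each non-zero word of $K_G$ has a kernel of dimension $r$. Summing over all $(u-1)$-subspaces $Q$ of $V$ that contain $G$, we obtain
$$|K_H|\le\sum_Q\sum_{X\in K_Q}\chi(X)=[n-u+2]-[r-u+2]<q^{n-u+2},$$
where we used that each inner sum is $0$ or $|K_Q|$. This proves (\ref{eq:KH}).

If at most one $H$ has $a(H)=n-u+1$, the sum in (\ref{eq:union}) is at most $q^{n-u}([u]-1+q)\le q^n\le q^m$. It remains to treat the case where $a(H_1)=a(H_2)=n-u+1$ for two distinct hyperplanes. Then $K_U=\{0\}$ by (\ref{eq:KH}). Also $r\ge u-1$, that is, $w\le n-u+1$. Choose $S\le T\le H_1\cap H_2$ of dimensions $s-1$ and $s$. The space $K_T$ contains $K_{H_1}\oplus K_{H_2}$, so $e\ge2w$. Its non-zero words do not all have the same kernel, because that kernel would contain $U$. Proposition \ref{prop:steiner} now gives $e<n'=r'+w$, and hence $r'>w$.

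It follows that any two members of $\mR$ through $S$ contain a common member of $\mT_S$. Therefore $D:=\Omega_S\cup\{0\}$ is a subspace. If its dimension is $e+c$, then $c\ge1$ and (\ref{eq:omega}) reads
$$\frac{q^{e+c}-1}{q^e-1}=\frac{q^{r'+w}-1}{q^{r'}-1}.$$
For $y,c\ge1$, the number $(q^{y+c}-1)/(q^y-1)=q^c+(q^c-1)/(q^y-1)$ lies strictly between $q^c$ and $q^{c+1}$ and is strictly decreasing in $y$. Hence $c=w$ and $e=r'$. Take $T'\in\mT_S$ with $H_1+T'=U$. The subspaces $K_{H_1}$ and $K_{T'}$ of $D$ meet trivially, so $n-u+1\le w$. We conclude that $r=u-1$ and $e=u-s$.

Finally, count the pairs consisting of an $s$-subspace of $U$ and a non-zero word of $K$ vanishing on it. The sets $K_H\setminus\{0\}$ are disjoint, so
$$\sum_H(|K_H|-1)\le(q^e-1)\qbin{u}{s}\qbin{u-1}{s}^{-1}=q^u-1.$$
The sum in (\ref{eq:union}) is thus at most $q^u-1+[u]<2q^u\le q^m$.
\end{proof}

We can now prove the main result.

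\begin{theorem}\label{th:main}
Let $\mC$ be an $\fq$-$[n\times m,k,d]$ code that satisfies $\AM(t)$ for some $1\le t<d$. If $n\ge m+2$, then $t=1$ and $\mC$ is MRD. If $n\le m+1$, then
$$m(n-d)\le k\le m(n-d+1),$$
and the following hold for every $u\in\{1,\dots,n\}$.
\begin{enumerate}
\item The functions $U\mapsto|\mC_=(U)|$ and $U\mapsto|\mC^*_=(U)|$ on the $u$-subspaces have strength $d-1$.
\item The $u$-supports of $\mC^*$ form a $(d-1)$-design over $\fq$ if $u\ne d^*$, or if $\mC^*$ is $d^*$-invariant.
\item The $u$-supports of $\mC$ form a $(d-1)$-design over $\fq$ if $k\ne m(n-d)$, or if $m\ge2d^*$, or if $\mC$ is $d$-invariant.
\end{enumerate}
The design in (2) is trivial when $u\ne d^*$, and the design in (3) is trivial when $k\ne m(n-d)$.
\end{theorem}

\begin{proof}
The case $n\ge m+2$ is part of Proposition \ref{prop:collapse}, so let $n\le m+1$. The bounds on $k$ say that $0\le e\le m$, and $k=m(n-d)$ means that $e=m$.

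Suppose first that $d^*>n-d$. Then $K_U=\{0\}$ when $\dim U\ge d$. Applying (\ref{eq:dual}) to a $d$-support of $\mC$ gives $e<m$. By (\ref{eq:dual}) and (\ref{eq:small}), the numbers $|K_U|$ and $|\mC(U)|$ depend only on $\dim U$. By M\"obius inversion the functions in (1) are constant, and all the assertions follow. If instead $d^*\le n-d$, then Proposition \ref{prop:collapse} shows that $n\le m$ and that $\mC$ is a gap code. We assume this from now on. By Lemma \ref{lem:coset} we have $e\le m$.

For a $j$-subspace $J$, let $f_j(J)$ be the number of words of $K$ with kernel $J$. The function $f_n$ is constant, and $f_j=0$ for $s\le j<n$, $j\ne r$. For every $s$-subspace $T$ we have $\sum_{R\ge T}f_r(R)=q^e-1$, so $f_r$ has strength $s$. For $j<s$, equation (\ref{eq:small}) gives
$$f_j(J)=q^{m(s-j)+e}-\sum_{i>j}\ \sum_{\substack{J'\ge J\\ \dim J'=i}}f_i(J'),$$
and descending induction shows that $f_j$ is constant. Since $|\mC^*_=(U)|=f_{n-u}(U^\perp)$, Lemma \ref{lem:transfer}(1) proves (1) for $\mC^*$. This function is constant if $u\ne d^*$. If $u=d^*$ and $\mC^*$ is $d^*$-invariant, it is a non-zero multiple of the indicator function of the supports. This proves (2).

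Let $\mu$ be the M\"obius function of the subspace lattice. From (\ref{eq:dual}) we obtain
$$|\mC_=(U)|=\sum_{U'\le U}\mu(U',U)\,|\mC(U')|=\sum_{X\in K}\ \sum_{U'\le U\cap\ker X}\mu(U',U)\,q^{m(\dim U'-s)-e}.$$
For fixed $u$, the inner sum depends only on $\dim(U\cap\ker X)$. As every $f_j$ has strength $s$, Lemma \ref{lem:transfer}(2) proves (1) for $\mC$.

In (3) we may assume $d\le u<n$, since otherwise the supports form a trivial design. We distinguish three cases.

Suppose that $e<m$. By (\ref{eq:dual}), every $d$-subspace is a support. Since $\dim K_H\le e$ whenever $\dim H\ge s$, Proposition \ref{prop:support} shows that every $u$-subspace with $d<u<n$ is a support as well.

Suppose next that $e=m$ and that $\mR$ is a Steiner system. By (\ref{eq:dual}), a $d$-subspace is a support if and only if it lies in a member of $\mR$, and this member is unique. Now let $\dim U=u>d$. If some $R\in\mR$ meets $U$ in a hyperplane $H$ of $U$, then $K_H=K_R$ has dimension $m$ and $K_U=\{0\}$, so $U$ is not a support. Conversely, if $U$ is not a support, Proposition \ref{prop:support} gives a hyperplane $H$ and a word of $K_H\setminus K_U$. The kernel of this word belongs to $\mR$ and meets $U$ in $H$. Two members of $\mR$ that meet $U$ in hyperplanes share a subspace of dimension $u-2\ge s$, and so they coincide. Hence the indicator function of the $u$-supports is
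$$\begin{cases}
|\{R\in\mR:\dim(U\cap R)=d\}|&\text{if }u=d,\\
1-|\{R\in\mR:\dim(U\cap R)=u-1\}|&\text{if }u>d.
\end{cases}$$
It has strength $s$ by Lemma \ref{lem:transfer}(2).

Suppose finally that $e=m$ and that $\mR$ is not a Steiner system. As $m\ge n'$, Proposition \ref{prop:steiner} gives $m<2d^*$, so the hypothesis of (3) says that $\mC$ is $d$-invariant. The $d$-supports then form an $s$-design by (1). By (\ref{eq:dual}), there is an integer $a\le m$ such that $\dim K_U\in\{0,a\}$ for all $d$-subspaces $U$. If $a=m$, let $T\le R\in\mR$ with $\dim T=s$. Every $d$-subspace $U$ between $T$ and $R$ has $K_U\ne\{0\}$, and hence $K_U=K_T$. These subspaces span $R$, so $K_R=K_T$ and $\mR$ would be a Steiner system. Therefore $a<m$. Thus $\dim K_H<m$ whenever $\dim H\ge d$, and by Proposition \ref{prop:support} every $u$-subspace with $d<u<n$ is a support.
\end{proof}

\begin{remark}
For $n\le m+1$, and in particular whenever $t\ge2$, Theorem \ref{th:main} contains the main theorem of \cite{BR}. Theorem \ref{th:counter} below shows that the invariance condition in (2) cannot be omitted. We leave open whether the one in (3), which matters only when $k=m(n-d)$ and $n\le m<2d^*$, can be omitted.
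\end{remark}

\section{Vector Rank Metric Codes}\label{sec:vector}

An $\fqm$-$[n,k,d]$ code is a $k$-dimensional $\fqm$-subspace $C\le\fqm^n$ whose expansion $\Gamma(C)\le\fq^{n\times m}$, with respect to a basis $\Gamma$ of $\fqm$ over $\fq$, has minimum distance $d$. We apply the terminology for $\Gamma(C)$ to $C$. The code $\Gamma(C)^*$ is the expansion of $C^\perp$ with respect to the trace-dual basis \cite[Theorem 21]{rav}, and the kernel of the expansion of $z$ is $\ker z:=\{v\in V:v\cdot z=0\}$. We may thus identify $K$ with $C^\perp$, and every $K_U$ is an $\fqm$-space.

We will show that such a code can be a gap code only if $d=2$. Let $\Fbar$ be an algebraic closure of $\fq$. We use the notation $\ker z$ and $K_U$ in $\Fbar^n$ as well, and we let $\varphi$ be the bijection of $\Fbar^n$ that raises each coordinate to the power $q$. The next proof uses submodularity in the manner of Hamidoune's isoperimetric method \cite{ham}.

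\begin{lemma}\label{lem:frob}
Let $L\le\Fbar^n$ have dimension $3$, and put $E_I:=\sum_{i\in I}\varphi^i(L)$ for finite $I\subseteq\Z$. Suppose that $\dim E_I\le|I|+1$ for some non-empty $I\subseteq\{0,\dots,N\}$. Then there are positive integers $b,h$ with $bh\le N$ and a subspace $E\ge L$ of dimension $h+2$ such that $\varphi^b(E)=E$.
\end{lemma}

\begin{proof}
The function $\delta(I):=\dim E_I-|I|$ is invariant under translation, equals $2$ on singletons, and satisfies $\delta(I\cup J)+\delta(I\cap J)\le\delta(I)+\delta(J)$. Let $\ell$ be least such that some non-empty $I\subseteq\{0,\dots,\ell\}$ has $\delta(I)\le1$, and fix such an $I$. Then $1\le\ell\le N$, and $\delta\ge2$ on the non-empty subsets of $\{0,\dots,\ell-1\}$ and of $\{1,\dots,\ell\}$. Hence $0,\ell\in I$ and
\begin{equation}\label{eq:same}
E_{I\setminus\{0\}}=E_I=E_{I\setminus\{\ell\}},\qquad\dim E_I=|I|+1.
\end{equation}
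Call a set $J$ tight if $\delta(J)=2$. Inside either of the two intervals, the union of two intersecting tight sets is tight. So each interval is partitioned by its maximal tight subsets. Let $P_1,\dots,P_b$ be those of $\{0,\dots,\ell-1\}$, where $P_1$ contains the tight set $I\setminus\{\ell\}$. Those of $\{1,\dots,\ell\}$ are then $P_1+1,\dots,P_b+1$.

Put $P_1':=(P_1\setminus\{0\})\cup\{\ell\}$. By (\ref{eq:same}) we have $E_{P_1'}=E_{P_1}$, so $P_1'$ is tight. Thus $P_1',P_2,\dots,P_b$ is a partition of $\{1,\dots,\ell\}$ into $b$ tight sets, and these must be the $b$ maximal ones. It follows that $P_1,\dots,P_b$, read modulo $\ell$, is a translation invariant partition of $\Z/\ell\Z$. It therefore consists of the cosets of the subgroup of index $b$. Hence $P_1=\{0,b,\dots,\ell-b\}$ and $P_1'=P_1+b$, and we may take $E:=E_{P_1}$ and $h:=\ell/b$.
\end{proof}

\begin{proposition}\label{prop:plane}
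Let $3\le r<n$. There is no $3$-dimensional space $L\le\Fbar^n$ such that, for every $2$-subspace $T\le V$, the space $L_T$ is spanned by one vector whose kernel has dimension $r$.
\end{proposition}

\begin{proof}
Suppose that $L$ exists. The kernels in question form an $S_q(2,r,n)$, and its blocks correspond bijectively to the points $L_T$ of the projective plane of $L$. The spaces $L_P$, for the $1$-subspaces $P\le V$, are $[n]$ distinct lines of this plane. Each of them contains $[n-1]/[r-1]$ of the points $L_T$.

Let $y_1,y_2,y_3$ be a basis of $L$, write $z=x_1y_1+x_2y_2+x_3y_3$, and consider the determinant
$$F(z):=\det\bigl(\varphi^{-1}(y_1),\varphi^{-1}(y_2),\varphi^{-1}(y_3),\,z,\varphi(z),\dots,\varphi^{n-4}(z)\bigr)$$
with the listed vectors as rows. It is a form of degree $[n-3]$ in $x_1,x_2,x_3$. As a function on $L$, it is independent of the basis up to a non-zero factor. We have
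$$F(z)^q=\det\bigl(y_1,y_2,y_3,\varphi(z),\dots,\varphi^{n-3}(z)\bigr).$$

We claim that $F$ vanishes to order at least $[r-2]$ at each point $L_T$. Choose $y_1\in L_T$ and put $x_1=1$. The action of $\GL_n(\fq)$ commutes with $\varphi$, so we may assume that the first $r$ coordinates of $y_1$ are zero. The first $r$ coordinates of $\varphi^i(z)$ are then forms of degree $q^i$ in $x_2,x_3$. Expand $F^q$ along the first $r$ columns. A non-zero minor on these columns avoids the row $y_1$, and so it uses at least $r-2$ of the rows $\varphi^i(z)$. Hence $F^q$ vanishes to order at least $q+\dots+q^{r-2}=q[r-2]$, as claimed.

Since $[r-1]\le(q+1)[r-2]$, the number of zeros of $F$ on a line $L_P$, counted with multiplicity, is at least
$$\frac{[n-1]\,[r-2]}{[r-1]}\ge\frac{[n-1]}{q+1}>\frac{q^2\,[n-3]}{q+1}>[n-3].$$
So $F$ vanishes on all $[n]$ of these lines, and therefore $F=0$.

Now expand $F$ by multilinearity. By the uniqueness of expansions in base $q$, distinct tuples $(j_1,\dots,j_{n-3})$ give distinct monomials $x_{j_1}x_{j_2}^q\cdots x_{j_{n-3}}^{q^{n-4}}$. Thus
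$$\det\bigl(y_1,y_2,y_3,\varphi(y_{j_1}),\dots,\varphi^{n-3}(y_{j_{n-3}})\bigr)=0$$
for every such tuple. Rado's theorem \cite{rado} states that finitely many finite sets of vectors have a linearly independent transversal unless, for some $i$, a choice of $i$ of them spans a space of dimension less than $i$. Applied in $\Fbar^n/L$, it gives $I'\subseteq\{1,\dots,n-3\}$ with $\dim E_{I'\cup\{0\}}\le|I'|+2$. Lemma \ref{lem:frob} now provides $b$, $h$ and $E$, with $bh\le n-3$.

The reduced echelon basis $z_1,\dots,z_{h+2}$ of $E$ is fixed by $\varphi^b$, so it lies in $\F_{q^b}^n$. Define $\iota:V\to\F_{q^b}^{h+2}$ by $\iota(v):=(v\cdot z_i)_i$, and put $M:=\iota(V)$. Two independent vectors of $V$ impose independent conditions on $L\le E$, so their images are independent over $\F_{q^b}$. In particular $\iota$ is injective, whence $bh+3\le n\le b(h+2)$ and $b\ge2$. Moreover $M\cap\beta M=\{0\}$ for $\beta\in\F_{q^b}\setminus\fq$, and so
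$$2(bh+3)\le2n\le b(h+2).$$
This forces $h=1$, $E=L$ and $b+3\le n\le3b/2$.

Every $\F_{q^b}$-hyperplane of $\F_{q^b}^3$ meets $M$ in $\iota(\ker z)$ for some non-zero $z\in L$, and this intersection has dimension at least $n-b\ge3$. Then $z$ lies in some $L_T$, so the dimension is exactly $r$. Counting incidences between hyperplanes and non-zero vectors of $M$, we get
$$(q^{2b}+q^b+1)(q^r-1)=(q^b+1)(q^n-1).$$
As $q^{2b}+q^b+1$ is prime to $q^b+1$, it divides $q^n-1$. This contradicts $n\le3b/2$.
\end{proof}

\begin{theorem}\label{th:vector}
Let $C$ be an $\fqm$-$[n,k,d]$ code that satisfies $\AM(t)$ for some $1\le t<d$. Then either $C$ is MRD, or $C$ is a gap code with $d=2$ and $k=n-2$. In particular, if $t\ge2$ then the supports of each dimension in $C$ and in $C^\perp$ form trivial designs.
\end{theorem}

\begin{proof}
Suppose that $C$ is not MRD. By Proposition \ref{prop:collapse} we have $n\le m$, so $e=m(n-d+1-k)$ is positive. Theorem \ref{th:main} gives $e=m$, and its proof shows that $C$ is a gap code. Thus $k=n-d$, and $K_T$ has dimension $1$ over $\fqm$ for every $(d-1)$-subspace $T$.

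Assume $d\ge3$, and let $S$ be spanned by the first $d-3$ unit vectors. By (\ref{eq:small}), the space $K_S$ has dimension $3$ over $\fqm$. Delete its first $d-3$ coordinates, which are zero, and extend scalars to $\Fbar$. The resulting space contradicts Proposition \ref{prop:plane}, with $n-d+3$ and $r-d+3$ in place of $n$ and $r$. Hence $d=2$.

If $t\ge2$, then $d\ge3$ and $n\le m+1$. So $C$ is MRD and $d^*>n-d$, and the designs are trivial by the first case in the proof of Theorem \ref{th:main}.
\end{proof}

In the second alternative, $C^\perp$ is an antipodal two-weight code. An example appears in \cite{BR}, and these codes are studied in \cite{PR,ZPSS,DDPZ}. Theorem \ref{th:vector} also settles the existence of the codes considered in \cite{ACRW}.

\begin{corollary}
For $d\ge3$, every $\fqm$-$[2d,d,d]$ code whose dual has minimum distance $d$ contains a word of rank $d+1$.
\end{corollary}

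\begin{proof}
If $C$ is a counterexample, then $C^\perp$ satisfies $\AM(d-1)$. So $2d\le m+1$ by Proposition \ref{prop:collapse}, and $C^\perp$ is MRD by Theorem \ref{th:vector}. Then $C$ has minimum distance at least $\min\{2d,m\}-d+2>d$, a contradiction.
\end{proof}

\section{Existence and Optimality Results}\label{sec:exist}

Codes that are linear only over $\fq$ behave quite differently. The following lemma allows us to prescribe the words of low rank in the dual code. Here $\Hom$ always refers to $\fq$-linear maps.

\begin{lemma}\label{lem:complete}
Let $1\le s<n$, and let $D\le\fq^{n\times m_0}$ be such that $D_T$ has the same dimension $e$ for every $s$-subspace $T\le V$. Then, for some $m\ge n$, there is an $\fq$-$[n\times m,\,m(n-s)-e,\,s+1]$ code $\mC$ such that the words of rank at most $n-s$ in $\mC^*$ are exactly those of $D$, with zero columns appended.
\end{lemma}

\begin{proof}
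Let $N:=\qbin{n}{s}$ and $W_0:=\fq^{m_0}$. Throughout, $T$ and $T'$ denote $s$-subspaces. The restriction $D|_T$ has codimension $c:=sm_0-\dim D+e$ in $\Hom(T,W_0)$. After appending zero columns to $D$, we may assume that $c>\max\{e,n\}$ and $q^c>N$. Put
$$\F:=\F_{q^c},\qquad W_1:=\bigoplus_T(V/T)\otimes_{\fq}\F,\qquad m_1:=\dim_{\fq}W_1.$$
Let $X_T:V\to W_1$ be the natural map into the summand indexed by $T$. Its kernel is $T$. For each $T$, the restrictions to $T$ of the $N-1$ maps $X_{T'}$ with $T'\ne T$ are linearly independent in the $\F$-space $\Hom(T,W_1)$.

We add elements of $\Hom(V,W_1)$ to the list of the $X_T$, one at a time, keeping the property that for each $T$ the members other than $X_T$ have independent restrictions to $T$. As long as these restrictions are not bases of the spaces $\Hom(T,W_1)$, the new element has only to avoid $N$ proper $\F$-subspaces of $\Hom(V,W_1)$. This is possible because $N<|\F|$. Let $L$ be the $\F$-span of the final list. The list is independent over $\F$, and
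$$L_T=\F X_T\ \text{ for every }T,\qquad\dim_{\fq}L=sm_1+c.$$

The spaces $L_T$ have $\fq$-dimension $c$ and their sum is direct. We can therefore choose an $\fq$-linear map $\theta:L\to\Hom(V,W_0)$ such that, for each $T$, the map $Z\mapsto\theta(Z)|_T$ sends $L_T$ isomorphically onto a complement of $D|_T$ in $\Hom(T,W_0)$. Set $m:=m_0+m_1$ and
$$K:=\{(X+\theta(Z),\,Z):X\in D,\ Z\in L\}\le\Hom(V,W_0\oplus W_1).$$
Then $\dim K=\dim D+sm_1+c=sm+e$. If $(X+\theta(Z),Z)$ vanishes on $T$, then $Z\in L_T$ and $\theta(Z)|_T\in D|_T$, so $Z=0$. Thus $K_T=D_T$ for every $T$, which gives the assertion on the words of rank at most $n-s$.

Let $\mC:=K^*$. By Lemma \ref{lem:macw} we have $|\mC(T)|=1$ for every $T$, while $|\mC(U)|\ge q^{m-e}>1$ if $\dim U=s+1$. So $\mC$ has minimum distance $s+1$.
\end{proof}

The choice of $L$ over a large extension field is the familiar argument for the genericity of MRD codes; compare \cite{NHRR}.

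We apply the lemma to direct sums. Let $\mA$ be a set of proper subspaces of $V$, each of dimension at least $s$, such that every $s$-subspace lies in exactly one member of $\mA$. For each $A\in\mA$, let $D^A\le\Hom(V,W_A)$ be a space whose non-zero words have their kernels in $A$, and such that $\dim(D^A)_T=e$ for all $s$-subspaces $T\le A$. In
\begin{equation}\label{eq:sum}
D:=\bigoplus_{A\in\mA}D^A\le\Hom\Bigl(V,\bigoplus_{A\in\mA}W_A\Bigr),
\end{equation}
a word with two non-zero components has a kernel of dimension less than $s$. Hence $D_T=(D^A)_T$ for $T\le A$, and Lemma \ref{lem:complete} applies to $D$. We use two kinds of summand.
\begin{itemize}
\item[(I)] The maps $v\mapsto z\otimes(v+A)$ into $\fq^e\otimes V/A$, for $z\in\fq^e$. Every non-zero word has kernel $A$.
\item[(II)] For $\dim A=s+e$ and $V=A\oplus B$, the maps $a+b\mapsto(\psi(a),\psi\otimes b)$, for $\psi\in\Hom(A,\fq)$. The kernels of the non-zero words are the hyperplanes of $A$.
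\end{itemize}

\begin{theorem}\label{th:universal}
Let $\mA$ be an $S_q(s,r,n)$ with $s\ge1$. For some $m\ge n$ there is an $\fq$-$[n\times m,\,m(n-s)-1,\,s+1]$ code $\mC$ satisfying $\AM(s)$ such that $d^*=n-r$, the code $\mC^*$ is $d^*$-invariant, and its $d^*$-supports are the spaces $A^\perp$ with $A\in\mA$. These supports form an $s$-design that is not an $(s+1)$-design.
\end{theorem}

\begin{proof}
Use (\ref{eq:sum}) with summands of type (I) and $e=1$. The non-zero words of rank at most $n-s$ in $\mC^*$ have their kernels in $\mA$, and each member of $\mA$ occurs $q-1$ times. Let $T\le A\in\mA$ with $\dim T=s$. An $(s+1)$-subspace through $T$ lies in one member of $\mA$ if it is contained in $A$, and in none otherwise. Both cases occur, so $\mA$ is not an $(s+1)$-design. The last assertion now follows from Lemma \ref{lem:transfer}(1).
\end{proof}

For example, the $S_2(2,3,13)$ of \cite{BEOVW} gives a binary code that satisfies $\AM(2)$ and whose dual holds a non-trivial $2$-design. By Theorem \ref{th:kss}, the strength $d-1$ in Theorem \ref{th:main} is optimal for every $q$ and $d$. We next show that the Assmus-Mattson Theorem fails without any invariance condition.

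\begin{theorem}\label{th:counter}
For every $q$ and every $d\ge2$ there is an $\fq$-$[n\times m,k,d]$ code $\mC$ with $n\le m$ that satisfies $\AM(t)$ for all $1\le t<d$, but such that the $d^*$-supports of $\mC^*$ do not form a $1$-design.
\end{theorem}

\begin{proof}
Let $s=d-1$. By Theorem \ref{th:kss} and the observation following it, there is an $a$ for which both an $S_q(s,s+1,a)$ and an $S_q(s,s+2,a)$ exist, and then an $n$ for which an $S_q(s,a,n)$ exists. Replace one block $B_0$ of the last system by an $S_q(s,s+2,a)$ on $B_0$, and replace every other block by an $S_q(s,s+1,a)$ on that block. Let $\mA$ be the resulting set. Apply (\ref{eq:sum}) with $e=2$, using type (II) inside $B_0$ and type (I) elsewhere.

The code $\mC$ given by Lemma \ref{lem:complete} has minimum distance $d$, and $n-s-1$ is the only non-zero weight of $\mC^*$ in $\{1,\dots,n-s\}$. So $\mC$ is a gap code, and it satisfies every $\AM(t)$ by Proposition \ref{prop:collapse}. An $s$-subspace lies in $q+1$ members of $\mR$ if it is contained in $B_0$, and in exactly one otherwise. For a $1$-subspace $P$, it follows that
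$$[s]\cdot|\{R\in\mR:P\le R\}|=\qbin{n-1}{s-1}+q\,|\{T:P\le T\le B_0,\ \dim T=s\}|.$$
This depends on whether $P\le B_0$. Hence $\mR$ is not a $1$-design, and by Lemma \ref{lem:transfer}(1) neither is the set of $d^*$-supports.
\end{proof}

Nor can one allow a single further weight.

\begin{proposition}
Let $2\le d<n$. For some $m\ge n$ there is an $\fq$-$[n\times m,k,d]$ code $\mC$ such that $\mC^*$ is $d^*$-invariant and has at most $d-t+1$ non-zero weights in $\{1,\dots,n-t\}$ for all $1\le t<d$, while the $d^*$-supports of $\mC^*$ do not form a $1$-design.
\end{proposition}

\begin{proof}
Let $s=d-1$, and let $\mA$ consist of one $d$-subspace $R$ and all $s$-subspaces not contained in $R$. Use summands of type (I) with $e=1$. The non-zero weights of $\mC^*$ are at least $n-d$, so at most $d-t+1$ of them lie in $\{1,\dots,n-t\}$. The only support of dimension $d^*=n-d$ is $R^\perp$.
\end{proof}

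Finally, we return to the range $n\ge m+2$, where MRD codes satisfy $\AM(1)$. Neither of the improvements in Theorem \ref{th:main} extends to it.

\begin{example}
Let $\beta\in\F_{q^7}\setminus\fq$, identify $\F_{q^7}$ with $\fq^7$, and let $\mC$ consist of the matrices with columns $z,\beta z,\beta^2z$ for $z\in\F_{q^7}$. This is an $\fq$-$[7\times3,7,3]$ MRD code. It is $3$-invariant, because multiplication by the non-zero elements of $\F_{q^7}$ is transitive on its non-zero words. Its supports cover at most $[7][3]<\qbin{7}{2}$ subspaces of dimension $2$, so they do not form a $2$-design.
\end{example}

\begin{example}
Let $A\in\GL_5(\fq)$ act irreducibly on each summand of $\fq^5=V_2\oplus V_3$, where $\dim V_i=i$. The matrices with columns $z,Az$ form an $\fq$-$[5\times2,5,2]$ MRD code. A non-zero vector $v$ lies in $\langle z,Az\rangle$ if and only if $z=(\alpha I+\beta A)^{-1}v$ for some $(\alpha,\beta)\ne(0,0)$. If $v\in V_2$, the only $2$-support through $v$ is therefore $V_2$. If $v\in V_3$, then $\langle v,Av\rangle$ and $\langle A^{-1}v,v\rangle$ are distinct $2$-supports through $v$. Hence the $2$-supports do not form a $1$-design.
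\end{example}

\end{document}
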